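\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Critical sinh-Gordon flow]{Critical sinh-Gordon flow with sign-changing weights\\ and arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sinh-Gordon flow on a closed surface with parameters $8\pi$ and $\rho\le 8\pi$ and with weights of arbitrary sign. For $\rho<8\pi$ we prove that every solution is global, and that it converges unless it concentrates at a critical point of a reduced energy where the Ding--Jost--Li--Wang condition fails. Fei, Jevnikar and Moon had obtained convergence for one initial datum and non-negative weights. The condition is sharp up to its equality case: an isolated local minimum where it fails strictly attracts an open set of solutions, and these blow up at an explicit rate $t\log t$. This also yields stationary solutions when the condition fails at every minimizer. For $\rho=8\pi$ the convergence theorem holds below an explicit energy level, but there are weights for which every solution becomes singular in finite time.
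\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected Riemann surface of unit area, with distance $d$ and Gaussian curvature $K$. Let $\rho\in[0,8\pi]$, and let $h_1,h_2\in C^\infty(\Sigma)$ each be positive somewhere. If $\rho=0$ we take $h_2\equiv1$. This paper deals with the critical sinh-Gordon equation
\begin{equation}\label{eq}
-\Delta u=8\pi\left(\frac{h_1e^u}{\int h_1e^u}-1\right)-\rho\left(\frac{h_2e^{-u}}{\int h_2e^{-u}}-1\right)\quad\text{on }\Sigma .
\end{equation}
Unless otherwise indicated, integrals are over $\Sigma$ with respect to $dV_g$, and $\bar u=\int u$. The equation describes equilibria of point vortices of two signs \cite{JM}. For $\rho=0$ it is the Kazdan--Warner problem.

The solutions of \eqref{eq} are the critical points of
\[
J(u)=\frac12\int|\nabla u|^2-8\pi\log\int h_1e^{u-\bar u}-\rho\log\int h_2e^{\bar u-u}
\]
on $\X=\{u\in H^1(\Sigma):\int h_1e^u>0,\ \int h_2e^{-u}>0\}$. This functional is bounded below \cite{OS}, but it is not coercive. The known minimizers come from a sign condition on
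\[
D(p)=\Delta\log h_1(p)+8\pi-\rho-2K(p).
\]
Ding, Jost, Li and Wang \cite{DJLW} found the condition $D>0$ for $\rho=0$ and $h_1>0$. Zhou \cite{Zhou} treated $0<\rho\le8\pi$ with constant weights. Sun and Zhu \cite{SZ} allowed general weights, assuming $D>0$ on $\{h_1>0\}$ and, if $\rho=8\pi$, the same for $h_2$.

The associated gradient flow is
\begin{equation}\label{flow}
\frac{\partial}{\partial t}e^u=\Delta u+8\pi\left(\frac{h_1e^u}{\int h_1e^u}-1\right)-\rho\left(\frac{h_2e^{-u}}{\int h_2e^{-u}}-1\right),\qquad u(0)=u_0\in\X\cap C^{2+\alpha}(\Sigma),
\end{equation}
with $0<\alpha<1$. For $\rho=0$ it goes back to Cast\'eras \cite{Cas}, and its convergence for suitable data was proved in \cite{LiZhu,SunZhu,LiXu}. Fei, Jevnikar and Moon \cite{FJM} introduced \eqref{flow} for $0<\rho<8\pi$, $h_1,h_2\ge0$ and $h_1h_2\not\equiv0$. They proved global existence. They also showed that \emph{there is} an initial datum whose flow converges, if $D>0$ at the minimizers of a reduced energy. They left open the cases of sign-changing weights and of $\rho=8\pi$. Luo, Sun and Wang \cite{LSW} later proved a theorem of the same type for a Toda flow with sign-changing weights. The argument in \cite{FJM,LSW} starts the flow below the lowest energy at which blow-up can occur, and so it does not apply to data of higher energy. Our aim is to treat all data.

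We first recall the reduced energy. Let $-\Delta G_p=8\pi(\delta_p-1)$ with $\bar G_p=0$, and let $A(p)=\lim_{x\to p}(G_p(x)+4\log d(p,x))$. The function $e^{-G_p(x)}$ is smooth in $(p,x)$ and vanishes at $x=p$. Put
\begin{gather*}
\tilde J_p(w)=\frac12\int|\nabla w|^2-\rho\log\int h_2e^{-G_p+w},\\
\E(p,w)=\tilde J_p(w)-4\pi A(p)-8\pi\log h_1(p)-8\pi\log(\pi e),
\end{gather*}
on the set $\Y$ of pairs $(p,w)\in\Sigma\times H^1(\Sigma)$ with $h_1(p)>0$, $\bar w=0$ and $\int h_2e^{-G_p+w}>0$. Let $\Gamma_p$ be the set of critical points of $\tilde J_p$. These are the solutions of
\begin{equation}\label{smf}
-\Delta w=\rho\left(\frac{h_2e^{-G_p+w}}{\int h_2e^{-G_p+w}}-1\right),\qquad \bar w=0 .
\end{equation}
For $w\in\Gamma_p$, Green's formula gives
\[
\partial_p\E(p,w)=-8\pi X(p,w),\qquad X(p,w):=\nabla\big(\log h_1+\tfrac12A-w\big)(p).
\]
We set
\[
L=\inf_{\Y}\E,\qquad \Cr=\{(p,w):\ (p,w)\text{ is a critical point of }\E\text{ and }D(p)\le0\}.
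\]
If $\rho=8\pi$, let $\E^*,D^*,L^*$ be obtained from $\E,D,L$ by exchanging $h_1$ and $h_2$. If $\rho<8\pi$, let $L^*=+\infty$. Thus \emph{the hypothesis $J(u_0)<L^*$ below is void for $\rho<8\pi$}.

\begin{thm}\label{global}
{\rm(i)} If $J(u_0)<L^*$, then \eqref{flow} has a unique solution defined for all $t\ge0$.

{\rm(ii)} Let $\rho=8\pi$. On every $(\Sigma,g)$ there are weights $h_1,h_2\ge0$ for which every solution of \eqref{flow} has a finite maximal existence time. For each $u_0$, the existence time remains finite if $h_1$ is replaced by $h_1+\eta$ with $\eta>0$ small.
\end{thm}

So the global existence theorem of \cite{FJM} extends to sign-changing weights, but it is false for $\rho=8\pi$. Our main result is the following.

\begin{thm}\label{main}
Let $J(u_0)<L^*$. Then one of the following holds.
\begin{itemize}
\item[(a)] As $t\to\infty$, $u(t)$ converges in $C^\infty(\Sigma)$ to a solution of \eqref{eq}.
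\item[(b)] There are $(p,w)\in\Cr$ and $t_n\to\infty$ such that
\[
\lim_{t\to\infty}J(u(t))=\E(p,w),\qquad u(t_n)-\bar u(t_n)\to G_p-w\ \text{ in }L^1(\Sigma).
\]
Moreover $\max u(t)\to\infty$, and $\max e^{u(t)}\le Ct\log t$ for large $t$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
{\rm(i)} Let $\rho<8\pi$, and suppose that $D(p)>0$ at every critical point $(p,w)$ of $\E$. Then the flow converges for every initial datum.

{\rm(ii)} Let $\rho<8\pi$, and suppose that $D(p)>0$ at every minimizer $(p,w)$ of $\E$. Then $\inf J<L<\inf_{\Cr}\E$, and the flow converges whenever $J(u_0)<\inf_{\Cr}\E$.

{\rm(iii)} Let $\rho=8\pi$ and $L_0=\min\{L,L^*\}$. Suppose that $D(p)>0$ whenever $\inf_w\E(p,w)=L_0$, and that $D^*(p)>0$ whenever $\inf_w\E^*(p,w)=L_0$. Then $\inf J<L_0$, and the flow converges whenever $J(u_0)<L_0$.
\end{cor}

Here $\inf\emptyset=+\infty$. Part (ii) has the geometric hypothesis of \cite[Theorem 1.2]{FJM} and contains that theorem. No nondegeneracy is assumed in any part.

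The condition on $D$ cannot be dropped. We call $(p,w)\in\Y$ a \emph{sink} if it is a local minimizer and an isolated critical point of $\E$, and $D(p)<0$.

\begin{thm}\label{sink}
Let $\rho<8\pi$.

{\rm(i)} Let $(p,w)$ be a sink. The set of initial data for which $u(t)-\bar u(t)\to G_p-w$ in $L^1(\Sigma)$ as $t\to\infty$ is non-empty and open in $C^{2+\alpha}(\Sigma)$. For these data
\[
\lim_{t\to\infty}\frac{\max e^{u(t)}}{t\log t}=6|D(p)| .
\]

{\rm(ii)} Suppose that every element of $\Cr$ is a sink and that $\Cr$ does not consist of exactly one point. Then the flow converges for some initial datum. In particular, \eqref{eq} has a solution.
\end{thm}

Part (ii) applies when $D<0$ at all minimizers of $\E$, a case not reached by \cite{DJLW,Zhou,SZ,FJM}. It is an analogue of the mountain pass theorem of Chang and Yang \cite{CY} for the Nirenberg problem.

Let us describe the proof and its sources. We attach a concentration scale $\ep(t)$ to the solution. When $\ep$ and the dissipation $\kappa^2=-\frac{d}{dt}J$ are small, we show that
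\[
\frac{\ep'}{\ep}=6\pi\big(D+|X|^2+o(1)\big)\ep^2|\log\ep|+O(\kappa^2).
\]
The error is integrable in time, whatever the initial energy. Comparing $\log|\log\ep|$ with $J$ then locates the blow-up. This avoids following the center of the bubble or the function $w$, whose equation \eqref{smf} may be degenerate.

Reducing a concentrating flow to the motion of a bubble is an idea of Struwe \cite{Str} for the Nirenberg problem, developed by Mayer \cite{May} for scalar curvature flows. For $\rho=0$ and $h_1>0$, the role of the critical points with $D<0$ is known from the work of Chen and Lin \cite{CL} and from the theory of critical points at infinity \cite{AB}. Convergence from arbitrary data was proved by Bi and Li \cite{BL} for the critical $Q$-curvature flow, which is close to the case $\rho=0$, under conditions imposed at every point. Chen and Ma \cite{CM} recently proved a sharp criterion of this kind for a Yamabe-type flow in higher dimensions. The splitting in Lemma \ref{split} is a form of the duality between the Moser--Trudinger and logarithmic Hardy--Littlewood--Sobolev inequalities; see \cite{SW}.

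\begin{remark}\rm
If $h_1$ changes sign, $D$ cannot be positive on all of $\{h_1>0\}$. Otherwise $\log h_1^+$ would locally be a subharmonic function plus a smooth one, and it could not equal $-\infty$ on an open set. So it matters that $D$ is tested only at special points.

For examples, take the flat torus $\R^2/\mathbb Z^2$ and $h_2\equiv1$. By translation invariance, the critical points of $\E$ lie over the critical points of $h_1$ in $\{h_1>0\}$. The sign-changing weight $h_1=1-2\sin^4\pi x$ satisfies the hypothesis of Corollary \ref{cor}(i) for every $\rho<8\pi$. If $\log h_1=\cos4\pi x+4\cos2\pi y$, and $\rho$ is so small that $\Gamma_p$ is a single point, then $\Cr$ consists of two sinks.

We do not decide whether blow-up can occur at a critical point with $D=0$, and we give no general description of the solutions with $\rho=8\pi$ and $J(u_0)\ge L^*$.
\end{remark}

Section 2 proves Theorem \ref{global}(i), and Section 3 contains the blow-up analysis. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 4. Theorem \ref{sink} and Theorem \ref{global}(ii) are proved in Section 5.

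\section{Global existence of the flow}

\subsection{Short-time existence and preliminaries}
Standard parabolic theory gives a unique solution of \eqref{flow} in $\X$ on a maximal interval $[0,T)$. It is smooth for $t>0$, and on compact time intervals it depends continuously on $u_0$. The mass $M=\int e^{u(t)}$ is constant. Replacing $u(t)$ by $u(Mt)-\log M$ affects none of the statements above, so we always assume $\int e^u=1$.

For $u\in\X\cap C^2(\Sigma)$ with $\int e^u=1$, put $\lambda_1=8\pi/\int h_1e^u$ and $\lambda_2=\rho/\int h_2e^{-u}$, and define $\phi$ and $\kappa\ge0$ by
\begin{equation}\label{phi}
\phi e^u=\Delta u+\lambda_1h_1e^u-\lambda_2h_2e^{-u}-8\pi+\rho,\qquad \kappa^2=\int\phi^2e^u .
\end{equation}
Note that $\int\phi e^u=0$. Along the flow, $\phi=\partial_tu$ and $\frac d{dt}J(u(t))=-\kappa^2$.

We write
\[
I(u)=\frac12\int|\nabla u|^2-8\pi\log\int e^{u-\bar u},\qquad \mu_u=\frac{e^u}{\int e^u},
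\]
and we use three classical facts.
\begin{itemize}
\item[(F1)] $I$ is bounded below on $H^1(\Sigma)$ \cite{Fon}.
\item[(F2)] If $I(u_n)\le C$ and $\|\nabla u_n\|_2\to\infty$, then a subsequence of $\mu_{u_n}$ converges weakly to a Dirac mass. This follows from the improved inequality in \cite[Theorem 2.1]{ChenLi1}.
\item[(F3)] If $B_r\subset\R^2$ and $v\in H^1_0(B_r)$, then $\log\int_{B_r}e^vdz\le\frac1{16\pi}\int_{B_r}|\nabla v|^2dz+\log(\pi er^2)$ \cite{CC}.
\end{itemize}
For $u\in H^1(\Sigma)$ define
\[
U=\int G_y\,\mu_u(y)\,dV_g(y),\qquad W=U-(u-\bar u),\qquad \mathcal H=\int\mu_u\log\frac{\mu_u}{\mu_U}\ge0 .
\]
Then $\bar U=\bar W=0$ and $U\ge-C$.

\begin{lemma}\label{split}
{\rm(i)} If $I(u)\le\Lambda$, then $\|e^{\bar u-u}\|_q\le C(\Lambda,q)$ for every $q<\infty$.

{\rm(ii)} $J$ is bounded below. If $J(u)\le\Lambda$, then $I(U),I(W),\mathcal H\le C$, $\int h_1\mu_u\ge c$ and $\int h_2\mu_{-u}\ge c$. In addition $\int h_2e^{-U}\mu_W\ge c$ if $\rho>0$, and $I(u)\le C$ if $\rho<8\pi$. The constants $c,C>0$ depend only on $\Sigma,\rho,\Lambda$ and upper bounds for $|h_1|,|h_2|$.
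\end{lemma}
\begin{proof}
We have $\int\nabla U\cdot\nabla W=8\pi\int W\mu_u$ and $\mathcal H=-\int W\mu_u-\log\int e^{u-\bar u}+\log\int e^U$. Hence
\begin{equation}\label{I}
I(u)=I(U)+8\pi\mathcal H+\tfrac12\|\nabla W\|_2^2 .
\end{equation}
If $I(u)\le\Lambda$, then $W$ is bounded in $H^1$ by (F1). Since $\bar u-u\le W+C$, this proves (i). From \eqref{I} we also get
\begin{equation}\label{J}
J(u)=I(U)+8\pi\mathcal H-8\pi\log\int h_1\mu_u+\frac{8\pi-\rho}{16\pi}\|\nabla W\|_2^2+\frac{\rho}{8\pi}I(W)-\rho\log\int h_2e^{-U}\mu_W .
\end{equation}
Each term is bounded below, so each is bounded above when $J(u)\le\Lambda$. Together with \eqref{I} and $\mu_{-u}=e^{-U}\mu_W/\int e^{-U}\mu_W$, this gives (ii).
\end{proof}

The next lemma extends the lower bounds of \cite{DJLW,FJM,SZ} to sequences that satisfy no equation.

\begin{lemma}\label{lower}
Suppose that $J(u_n)\le C$ and $\int e^{u_n-\bar u_n}\to\infty$. Along a subsequence there is $p\in\Sigma$ such that $(p,W_n)\in\Y$,
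\[
u_n-\bar u_n+W_n\to G_p\ \text{ in }L^1(\Sigma),\qquad J(u_n)\ge\E(p,W_n)-o(1).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{split}, $I(W_n)\le C$, so $e^{-W_n}$ is bounded in $L^2$. As $\int e^{U_n-W_n}\to\infty$, it follows that $\|\nabla U_n\|_2\to\infty$. By (F2) we may assume $\mu_{U_n}\rightharpoonup\delta_p$. For every Borel set $E$,
\[
\Big(\int_E\mu_{u_n}\Big)\Big|\log\int_E\mu_{U_n}\Big|\le\mathcal H_n+\log2\le C .
\]
Hence also $\mu_{u_n}\rightharpoonup\delta_p$. Therefore $\int h_1\mu_{u_n}\to h_1(p)>0$ and $U_n\to G_p$ in $W^{1,3/2}$.

Take isothermal coordinates centered at $p$, with conformal factor $1$ at $p$. Along a subsequence, $U_n\to G_p$ uniformly on $\partial B_r$ for a.e.\ small $r$. So $k_n=\max_{\partial B_r}U_n$ tends to $-4\log r+A(p)+O(r)$. We apply (F3) to $(U_n-k_n)^+$ in $B_r$, which carries almost all the mass of $\mu_{U_n}$. This gives
\[
\liminf I(U_n)\ge\frac12\int_{\Sigma\setminus B_r}|\nabla G_p|^2-8\pi\big(-4\log r+A(p)+\log(\pi er^2)\big)-O(r).
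\]
The first term on the right is $-16\pi\log r+4\pi A(p)+o(1)$ as $r\to0$. Thus
\[
\liminf I(U_n)\ge-4\pi A(p)-8\pi\log(\pi e).
\]
By \eqref{J}, it remains to prove, for $\rho>0$, that
\begin{equation}\label{h2}
\int h_2e^{-U_n}\mu_{W_n}\le\int h_2e^{-G_p}\mu_{W_n}+o(1).
\end{equation}
Recall that the left side is at least $c$. If $W_n$ is bounded in $H^1$, then \eqref{h2} holds because $e^{-U_n}\to e^{-G_p}$ in $L^2$. Otherwise we may assume $\mu_{W_n}\rightharpoonup\delta_q$. By Jensen's inequality, $e^{-U_n}\le\int e^{-G_y}\mu_{u_n}(y)\,dV_g(y)$, and this tends to $e^{-G_p}$ uniformly. So the left side of \eqref{h2} is at most $h_2^+(q)e^{-G_p(q)}+o(1)$. This forces $h_2(q)>0$, and \eqref{h2} follows.
\end{proof}

\subsection{A priori estimates and global existence}
Set
\[
\X_\Lambda=\Big\{u\in\X\cap C^2(\Sigma):\ \int e^u=1,\ J(u)\le\Lambda,\ I(u)\le\Lambda\Big\}.
\]
By Lemma \ref{split} and $\int e^{-u}\ge1$, on $\X_\Lambda$ we have
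\begin{equation}\label{lam}
c\le\lambda_1\le C,\qquad \lambda_2\le C,\qquad \|\lambda_2e^{-u}\|_q\le C_q\quad(q<\infty).
\end{equation}
Also $I(u)=\frac12\|\nabla u\|_2^2+8\pi\bar u$ is bounded there, so $\|\nabla u\|_2$ controls $\|u\|_{H^1}$.

The $H^2$ estimate in the next proof is the one used in \cite{Cas,FJM}.

\begin{prop}\label{reg}
Let $u$ solve the flow equation on $[t_0,t_1)$, where $t_1\le t_0+2$. Suppose that $u(t)\in\X_\Lambda$ and $\|\nabla u(t)\|_2\le\Lambda$. Then $\|u(t)\|_{C^k}\le C(\Lambda,k,s)$ for $t_0+s\le t<t_1$, for all $k$ and $s>0$.
\end{prop}
\begin{proof}
By (F1), $e^{|u|}$ is bounded in every $L^q$. Write $f=e^{u/2}\partial_tu$ and $\Delta u=e^{u/2}f-F$, where $F=\lambda_1h_1e^u-\lambda_2h_2e^{-u}-8\pi+\rho$. Since $\int\kappa^2dt\le C$, at some time in $(t_0,t_0+s/2)$ we have $\|f\|_2=\kappa\le C$. At that time $\Delta u$ is bounded in $L^{3/2}$. Hence $u$ is bounded in $L^\infty$, and then $y=1+\|\Delta u\|_2^2\le C$. Next,
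\[
\tfrac12y'=-\int\nabla(e^{u/2}f-F)\cdot\nabla(e^{-u/2}f)\le-\tfrac12\|\nabla f\|_2^2+\|f\nabla u\|_2^2+C\|e^{-u/2}\nabla F\|_2^2 .
\]
The inequality $\|v\|_4^2\le C\|v\|_2\|v\|_{H^1}$ gives
\[
\|f\nabla u\|_2^2\le C\kappa\|f\|_{H^1}y^{1/2},\qquad \|e^{-u/2}\nabla F\|_2^2\le C(1+\|\nabla u\|_4^2)\le Cy .
\]
Thus $y'\le C(1+\kappa^2)y$. On $[t_0+s/2,t_1)$, therefore, $u$ is bounded in $H^2$ and $\partial_tu$ is bounded in $L^2$. By interpolation, $u$ is uniformly H\"older continuous in $(x,t)$, and so are $\lambda_1,\lambda_2$. Interior Schauder estimates finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}(i)]
First, $u(t)\in\X_\Lambda$ for some $\Lambda$ and all $t<T$. For $\rho<8\pi$ this is Lemma \ref{split}(ii). For $\rho=8\pi$, apply Lemma \ref{lower} to $-u$ with the weights exchanged. Since $J(u_0)<L^*$, it shows that $\int e^{\bar u-u}$ stays bounded. It then suffices to note that $I(u)\le J(u)+8\pi\log\int e^{\bar u-u}+C$.

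At a maximum point of $u(t)$ we have $u\ge0$, so $\partial_tu\le C$ there by \eqref{lam}. Hence
\begin{equation}\label{max}
\max u(t)\le\max u(s)+C(t-s)\qquad(s\le t).
\end{equation}
If $T<\infty$, then $e^u$ is bounded, and so is $\|\nabla u\|_2$ by (F2). By Proposition \ref{reg} and \eqref{lam}, $u(t)$ converges smoothly to an element of $\X$ as $t\to T$. The solution therefore continues past $T$, a contradiction.
\end{proof}

\section{Blow-up analysis}

\subsection{The concentration scale}
Fix a smooth function $\tilde d^{\,2}$ on $\Sigma\times\Sigma$ that equals $d^2$ near the diagonal and is positive off the diagonal. Put
\[
Z_{a,\ep}(x)=\frac{\ep^2}{\ep^2+\tilde d^{\,2}(a,x)} .
\]
Let $u\in\X_\Lambda$. For each $a\in\Sigma$ there is exactly one $\ep_a>0$ with $\int Z_{a,\ep_a}e^u=\frac12$. By the implicit function theorem it depends smoothly on $a$ and $u$. Let $\ep(u)=\min_a\ep_a$, choose a minimum point $a(u)$, and write $Z=Z_{a(u),\ep(u)}$. Then
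\begin{equation}\label{orth}
\int Ze^u=\frac12,\qquad\int(\nabla_aZ)\,e^u=0 .
\end{equation}
Define
\[
\Rr(u)=-\frac{\int Z\phi e^u}{2\int Z(1-Z)e^u}.
\]

\begin{lemma}\label{scale}
{\rm(i)} For $u_n\in\X_\Lambda$, we have $\ep(u_n)\to0$ if and only if $\|\nabla u_n\|_2\to\infty$.

{\rm(ii)} $|\Rr|\le C\kappa$ on $\X_\Lambda$.

{\rm(iii)} Along the flow, $\ep(t)=\ep(u(t))$ is locally Lipschitz, and $\ep'/\ep=\Rr$ wherever $\ep'$ exists.
\end{lemma}
\begin{proof}
(i) An $H^1$ bound gives an $L^2$ bound for $e^u$, and hence a lower bound for $\ep(u)$. The converse is (F2).

(ii) It suffices to show that $\int Z(1-Z)e^u\ge c$. Adding $I(u+\xi)\ge-C$ and $I(u-\xi)\ge-C$, we find
\begin{equation}\label{par}
8\pi\log\Big(\int e^\xi e^u\int e^{-\xi}e^u\Big)\le\|\nabla\xi\|_2^2+2\Lambda+C\qquad\text{for all }\xi\in H^1(\Sigma).
\end{equation}
Suppose that $\int Z_n(1-Z_n)e^{u_n}\to0$. Given $N\ge1$, let $N\xi_n$ be the truncation of $\log(\tilde d^{\,2}(a_n,\cdot)/\ep_n^2)$ at the levels $\pm N^2$. Then $\|\nabla\xi_n\|_2\le C$, independently of $N$. Since $\int Z_ne^{u_n}=\frac12$, each of the sets $\{\xi_n=\pm N\}$ has $e^{u_n}dV_g$-measure tending to $\frac12$. This contradicts \eqref{par} for large $N$.

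(iii) The function $\ep(t)$ is the minimum of a compact family of $C^1$ functions. For $a=a(u(t))$, the difference $\ep_a(\cdot)-\ep(\cdot)\ge0$ vanishes at $t$, so $\ep'(t)=\ep_a'(t)$. Now differentiate $\int Z_{a,\ep_a}e^u=\frac12$ and use $\ep\partial_\ep Z=2Z(1-Z)$.
\end{proof}

\subsection{Approximate bubbles}
Let $a$ be close to a given point $p$. Translating and dilating one isothermal chart, we get coordinates $z$ with $z(a)=0$, $g=e^\psi|dz|^2$ and $\psi(0)=0$. The function $H_a=G_a+4\log|z|$ is smooth, and $H_a(0)=A(a)$. We have $4\log d(a,\cdot)=4\log|z|+\psi+O(|z|^2)$, and the Green function is symmetric. Hence
\begin{equation}\label{Hpsi}
\nabla(H_a+\psi)(0)=\tfrac12\nabla A(a),\qquad\Delta(H_a+\psi)(0)=8\pi-2K(a).
\end{equation}
Fix a radial cut-off $\chi$, equal to $1$ on $B=\{|z|<r_0\}$ and supported in $\{|z|<2r_0\}$. For small $\ep>0$ set
\[
P=P_{a,\ep}=G_a-2\chi\log\Big(1+\frac{\ep^2}{|z|^2}\Big),\qquad \beta_\ep=\frac{8\ep^2}{(\ep^2+|z|^2)^2},\qquad\tau=\ep+d(a,\cdot).
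\]
On $B$ we have $P=H_a-2\log(\ep^2+|z|^2)$. Also $e^{-P}=e^{-G_a}+O(\ep^2)$ uniformly on $\Sigma$.

Let $w$ range over a bounded subset of $C^1(\Sigma)$. Define a probability measure $m$ and a function $b$ by
\[
dm=\mu_{P-w}\,dV_g,\qquad b\,dm=(8\pi-\Delta P)\,dV_g .
\]
Then $b\,dm=\beta_\ep dz$ on $B$, and $b\,dm=O(\ep^2)dV_g$ outside $B$. Moreover $\int e^{P-w}=\pi\ep^{-2}e^{A(a)-w(a)}(1+O(\ep))$. Consequently
\begin{equation}\label{m}
dm\le C\ep^2\tau^{-4}dV_g,\qquad b=8\pi+O(\tau),\qquad\|\tau\|_{L^{3/2}(m)}\le C\ep .
\end{equation}
In the variable $y=z/\ep$, the density of $m$ converges locally uniformly to $\omega(y)=\pi^{-1}(1+|y|^2)^{-2}$. Finally, let
\[
\zeta_0=\frac{2\chi\ep^2}{\ep^2+|z|^2}-1,\qquad\zeta_j=\frac{\chi\ep z_j}{\ep^2+|z|^2}\quad(j=1,2).
\]
These functions are uniformly bounded, and they solve $-\Delta_z\zeta=\beta_\ep\zeta$ in $B$. Hence
\begin{equation}\label{zeta}
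-\Delta\zeta_j\,dV_g=\zeta_jb\,dm+O(\ep)\,dV_g\quad\text{on }\Sigma\qquad(j=0,1,2).
\end{equation}

\begin{lemma}\label{bubble}
Let $(p,w)\in\Y$, $a_n\to p$, $\ep_n\to0$ and $w_n\to w$ in $C^1$, with $\bar w_n=0$.

{\rm(i)} $J(P_n-w_n)\to\E(p,w)$.

{\rm(ii)} Suppose also that $w\in\Gamma_p$, that $\Delta w_n\to\Delta w$ uniformly, and that $\lambda_n\to8\pi/h_1(p)$. Then, with $X=X(p,w)$,
\begin{align*}
\int\zeta_0(\lambda_nh_1-b)\,dm&=-4\pi\big(D(p)+|X|^2+o(1)\big)\ep_n^2|\log\ep_n|,\\
\int\zeta_j(\lambda_nh_1-b)\,dm&=2\pi\big(X_j+o(1)\big)\ep_n\qquad(j=1,2).
\end{align*}
\end{lemma}
\begin{proof}
We drop the index $n$ from $\ep$ and $P$.

(i) We have $\bar P\to0$ and $\int_{\R^2}\omega\log(1+|y|^2)\,dy=1$. Therefore
\begin{gather*}
\int|\nabla P|^2=\int Pb\,dm+o(1)=8\pi(A(p)-4\log\ep-2)+o(1),\qquad\int\nabla P\cdot\nabla w_n\to8\pi w(p),\\
\int h_1e^{P-w_n}=(1+o(1))\pi\ep^{-2}h_1(p)e^{A(p)-w(p)},\qquad\int h_2e^{-P+w_n}\to\int h_2e^{-G_p+w}.
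\end{gather*}
Substituting these into $J$ gives (i).

(ii) The complement of $B$ contributes $O(\ep^2)$. On $B$ write $\lambda_nh_1\,dm=V_n\beta_\ep\,dz$. Then $V_n$ is a constant multiple of $h_1e^{H_{a_n}+\psi-w_n}$. So $V_n\to V$ in $C^1(B)$ and $\Delta_zV_n\to\Delta_zV$ uniformly, where $V$ is smooth and $V(0)=1$. By \eqref{smf}, $\Delta w(p)=\rho$. Hence \eqref{Hpsi} gives
\[
\nabla V(0)=X,\qquad\Delta_zV(0)=D(p)+|X|^2 .
\]
The mean of $V_n$ over $\{|z|=s\}$ is $V_n(0)+\frac{s^2}4(\Delta_zV(0)+O(s)+o(1))$. The first formula now follows, because $\zeta_0\beta_\ep$ is radial and
\[
\int_B\zeta_0\beta_\ep\,dz=O(\ep^2),\qquad\int_B\zeta_0|z|^2\beta_\ep\,dz=-16\pi\ep^2|\log\ep|+O(\ep^2),\qquad\int_B|z|^3\beta_\ep\,dz=O(\ep^2).
\]
For the second, use $V_n=V_n(0)+X\cdot z+|z|(O(|z|)+o(1))$. Here $\zeta_j$ is odd, $\int_B\zeta_jz_j\beta_\ep\,dz=(2\pi+o(1))\ep$, and $\int_B|\zeta_j||z|^2\beta_\ep\,dz=O(\ep^2)$.
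\end{proof}

The following estimates are uniform in $\ep$. The first is a version of the Brezis--Merle inequality \cite{BM}.

\begin{lemma}\label{linear}
Let $-\Delta v\,dV_g=F\,dm$ with $F\not\equiv0$. There is a constant $v_*$ such that
\[
\int\exp\Big(\frac{2\pi|v-v_*|}{\|F\|_{L^1(m)}}\Big)dm\le C,\qquad\operatorname{osc}v\le C\|F\|_{L^{3/2}(m)} .
\]
\end{lemma}
\begin{proof}
Let $k(x,y)=\frac1{8\pi}G_y(x)+\frac1{2\pi}\log\tau(y)$. Then
\[
\int e^{2\pi|k(x,y)|}dm(x)\le C\int\Big(\frac{d(x,y)}{\tau(y)}+\frac{\tau(y)}{d(x,y)}\Big)dm(x)\le C .
\]
For the first summand we used $d(x,y)\le\tau(x)+\tau(y)$ and \eqref{m}. For the second we used that $dm\le C\tau(y)^{-2}dV_g$ on $\{d(\cdot,y)<\tau(y)/2\}$. By Green's formula and $\int F\,dm=0$,
\[
v(x)=v_*+\int k(x,y)F(y)\,dm(y)=\bar v+\int k(y,x)F(y)\,dm(y)
\]
for a constant $v_*$. Apply Jensen's inequality to the first representation and H\"older's inequality to the second.
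\end{proof}

\subsection{Asymptotic behavior of a blow-up sequence}

\begin{prop}\label{key}
Let $u_n\in\X_\Lambda$ satisfy $\ep_n=\ep(u_n)\to0$ and $\kappa_n\to0$. Along a subsequence there is $(p,w)\in\Y$, with $w\in\Gamma_p$, such that the following hold.
\begin{itemize}
\item[(1)] $u_n-\bar u_n\to G_p-w$ in $L^1$, $J(u_n)\to\E(p,w)$, and $\pi\ep_n^2\max e^{u_n}\to1$.
\item[(2)] $\Rr(u_n)=6\pi\big(D(p)+|X(p,w)|^2+o(1)\big)\ep_n^2|\log\ep_n|+O(\kappa_n^2)$.
\item[(3)] If $\kappa_n=o(\ep_n)$, then $X(p,w)=0$.
\end{itemize}
\end{prop}
\begin{proof}
We pass to subsequences freely and often omit the index $n$.

\medskip\noindent\textbf{Step 1. The bubble.}
By Lemma \ref{scale}(i), (F2) and \eqref{lam}, we have $e^{u_n}\rightharpoonup\delta_p$, $h_1(p)>0$ and $\lambda_1\to8\pi/h_1(p)$. Let $x_n$ be a maximum point of $u_n$, and define $r_n\to0$ by $\pi r_n^2e^{u_n(x_n)}=1$. In coordinates centered at $x_n$, put $\tilde u_n(y)=u_n(r_ny)-u_n(x_n)\le0$. By \eqref{phi} and \eqref{lam},
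\[
-\Delta\tilde u_n=\pi^{-1}\lambda_1h_1(r_ny)e^{\tilde u_n}+o(1)\quad\text{in }L^2_{\rm loc}(\R^2),\qquad\tilde u_n(0)=0 .
\]
By the Harnack inequality and elliptic estimates, $\tilde u_n\to\tilde u$ locally uniformly, and $0<\int_{\R^2}e^{\tilde u}\le\pi$. So a definite amount of mass lies near $x_n$. Hence $x_n\to p$ and $-\Delta\tilde u=8e^{\tilde u}$. The solutions of this equation with $\int_{\R^2}e^{\tilde u}<\infty$ are the translates and dilates of $-2\log(1+|y|^2)$ \cite{ChenLi2}. As $\tilde u\le0=\tilde u(0)$, we get $e^{\tilde u}=\pi\omega$. Since $\int\omega=1$, the rescaled densities of $e^{u_n}dV_g$ converge to $\omega$ in $L^1$, and no mass remains elsewhere.

For $s>0$, the function
\[
y_0\mapsto\int_{\R^2}\frac{s^2}{s^2+|y-y_0|^2}\,\omega(y)\,dy
\]
is a convolution of strictly radially decreasing functions. It tends to $0$ at infinity and has its only maximum at $y_0=0$. The maximum increases strictly with $s$ and equals $\frac12$ at $s=1$. Hence $\ep_n/r_n\to1$, and $a_n=a(u_n)$ satisfies $d(a_n,x_n)=o(r_n)$. This proves the last assertion of (1). It also gives $\int Z(1-Z)e^{u_n}\to\frac16$.

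\medskip\noindent\textbf{Step 2. The remainder tends to zero uniformly.}
Let $-\Delta w_n=\lambda_2h_2e^{-u_n}-\rho$ with $\bar w_n=0$. By \eqref{lam}, $w_n\to w$ in $C^1$. Construct $P$, $m$ and $b$ from $(a_n,\ep_n,w_n)$, and define $v=v_n$ by
\[
e^{u_n}dV_g=e^{v}\,dm .
\]
Thus $u_n=P-w_n+v+\text{const}$, and \eqref{phi} becomes
\begin{equation}\label{v}
-\Delta v\,dV_g=F\,dm,\qquad F=(\lambda_1h_1-b)+\lambda_1h_1(e^v-1)-\phi e^v .
\end{equation}
By Step 1, $\|e^v-1\|_{L^1(m)}\to0$. By \eqref{m}, $\|\lambda_1h_1-b\|_{L^{3/2}(m)}\to0$. Also $\|\phi e^{v/2}\|_{L^2(m)}=\kappa_n$. Hence $\|F\|_{L^1(m)}\to0$.

Lemma \ref{linear} now gives $\|e^{v-v_*}-1\|_{L^q(m)}\to0$ for all $q<\infty$. Since $\int e^vdm=1$, we have $v_*\to0$. By H\"older's inequality, $\|F\|_{L^{3/2}(m)}\to0$, so $\operatorname{osc}v\to0$. As $v$ vanishes somewhere,
\[
\delta_n:=\|v\|_\infty\to0 .
\]

It follows that $\mu_{-u_n}\to\mu_{w-G_p}$ uniformly. Since $\int h_2\mu_{-u_n}\ge c$, we obtain $(p,w)\in\Y$, $w\in\Gamma_p$, and $\Delta w_n\to\Delta w$ uniformly. The functions $\Delta(P-w_n)$ and $\Delta v$ are bounded in $L^1$, so $J(u_n)=J(P-w_n)+o(1)$. Lemma \ref{bubble}(i) completes the proof of (1).

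\medskip\noindent\textbf{Step 3. $\delta_n\le C(\ep_n+\kappa_n)$.}
We now know that $\int h_1e^{u_n}=h_1(a_n)+O(\ep)$. Hence $\lambda_1h_1=8\pi+O(\tau)$ and $\lambda_1h_1-b=O(\tau)$. By \eqref{m} and \eqref{v},
\begin{equation}\label{F}
\|F-8\pi v\|_{L^{3/2}(m)}\le C(\ep+\kappa+\delta^2).
\end{equation}
Suppose that $(\ep_n+\kappa_n)/\delta_n\to0$. Then $v_n(\ep_ny)/\delta_n$ converges locally uniformly to a bounded solution of $-\Delta\tilde v=8(1+|y|^2)^{-2}\tilde v$ on $\R^2$. By stereographic projection, $\tilde v$ is a first spherical harmonic:
\[
\tilde v=\frac{c_0(1-|y|^2)+c_1y_1+c_2y_2}{1+|y|^2}.
\]
Near $a$ we have $\tilde d^{\,2}(a,\cdot)=|z|^2+O(|z|^3)$ and $\partial_{a_j}\tilde d^{\,2}(a,\cdot)=-2z_j+O(|z|^2)$. So, uniformly on $\Sigma$,
\begin{equation}\label{Z}
Z=\frac{1+\zeta_0}2+O(\ep),\qquad\ep\,\partial_{a_j}Z=\frac{2\chi\ep^3z_j}{(\ep^2+|z|^2)^2}+O(\ep).
\end{equation}
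By \eqref{m}, the $m$-integrals of these two functions are $\frac12+O(\ep)$ and $O(\ep)$. Thus \eqref{orth} gives
\[
\int Z(e^v-1)\,dm=O(\ep),\qquad\int\ep\,\partial_{a_j}Z\,(e^v-1)\,dm=O(\ep).
\]
Dividing by $\delta_n$ and passing to the limit, we obtain
\[
\int_{\R^2}\frac{\tilde v\,\omega}{1+|y|^2}\,dy=0,\qquad\int_{\R^2}\frac{y_j\tilde v\,\omega}{(1+|y|^2)^2}\,dy=0 .
\]
Hence $c_0=c_1=c_2=0$. It follows that $\|v\|_{L^{3/2}(m)}=o(\delta_n)$. Then \eqref{F} and Lemma \ref{linear} give $\delta_n\le\operatorname{osc}v=o(\delta_n)$, which is absurd.

\medskip\noindent\textbf{Step 4. Projection of the equation.}
Multiply \eqref{v} by $\zeta_j$, integrate by parts, and use \eqref{zeta}. This gives
\[
\int\zeta_j\phi e^{u_n}=\int\zeta_j\big[(\lambda_1h_1-b)e^v+b(e^v-1-v)\big]dm+O(\ep\delta).
\]
Since $\|\lambda_1h_1-b\|_{L^1(m)}=O(\ep)$, Step 3 yields
\[
\int\zeta_j\phi e^{u_n}=\int\zeta_j(\lambda_1h_1-b)\,dm+O(\ep^2+\kappa^2)\qquad(j=0,1,2).
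\]
For $j=1,2$ the left side is $O(\kappa)$, so Lemma \ref{bubble}(ii) proves (3). For $j=0$, \eqref{Z} and $\int\phi e^{u_n}=0$ show that the left side is $2\int Z\phi e^{u_n}+O(\ep\kappa)$. Now (2) follows from Lemma \ref{bubble}(ii) and $2\int Z(1-Z)e^{u_n}\to\frac13$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\subsection{Convergence to a stationary solution}

\begin{proof}[Proof of Theorem \ref{main}]
By Section 2, $u(t)\in\X_\Lambda$ for all $t\ge0$, and $\int_0^\infty\kappa^2dt<\infty$. Lemma \ref{scale} then shows that
\begin{equation}\label{slow}
\sup_{|s-t|\le1}\big|\log\ep(s)-\log\ep(t)\big|\to0\qquad(t\to\infty).
\end{equation}

\noindent\textbf{Case 1. $\limsup\ep(t)>0$.}
By \eqref{slow}, Lemma \ref{scale}(i) and Proposition \ref{reg}, each set $\{u(t):t\ge1,\ \ep(t)\ge c\}$ is bounded in every $C^k$. So there are $t_n\to\infty$ with $\kappa(t_n)\to0$ and $u(t_n)\to u_\infty$ smoothly. The limit lies in $\X$ and solves \eqref{eq}, and $J(u(t))\downarrow J(u_\infty)$.

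The functional $J$ is analytic near $u_\infty$, and its Hessian is a compact perturbation of $-\Delta$. The {\L}ojasiewicz--Simon inequality \cite{Sim,FM} therefore gives $\theta\in[\frac12,1)$ and $\sigma>0$ such that
\[
|J(u)-J(u_\infty)|^\theta\le C\|J'(u)\|_2\qquad\text{if }\|u-u_\infty\|_{H^2}\le\sigma .
\]
In this ball $u$ is bounded, so $\|J'(u)\|_2$, $\kappa$ and $\|\partial_tu\|_2$ are comparable. As long as $u$ stays in the ball after time $t_n$, we get
\[
\int_{t_n}^t\|\partial_tu\|_2\,ds\le C\big(J(u(t_n))-J(u_\infty)\big)^{1-\theta}.
\]
In the ball we also have $\ep\ge c$, so the $C^k$ bounds apply. By interpolation, for large $n$ the solution never leaves the ball after $t_n$, and (a) holds.

\medskip\noindent\textbf{Case 2. $\ep(t)\to0$.}
Then $\ell=\log|\log\ep|\to\infty$, and $\ell'=-\Rr/|\log\ep|$ for a.e.\ large $t$. Since $\kappa^2$ is integrable, no inequality $\ell'\le n\kappa^2$ can hold for a.e.\ large $t$. So there are $t_n\to\infty$ such that $u_n=u(t_n)$ satisfies
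\begin{equation}\label{sel}
n\kappa_n^2|\log\ep_n|<-\Rr(u_n).
\end{equation}
By Lemma \ref{scale}(ii), $\kappa_n\to0$. Proposition \ref{key} applies and turns \eqref{sel} into
\[
(n-C)\kappa_n^2<-6\pi\big(D(p)+|X(p,w)|^2+o(1)\big)\ep_n^2 .
\]
Hence $D(p)\le0$ and $\kappa_n=o(\ep_n)$. By Proposition \ref{key}(3), $X(p,w)=0$, so $(p,w)\in\Cr$. The limits in (b) follow from Proposition \ref{key}(1) and the monotonicity of $J$.

It remains to estimate the growth. Given any $t_n\to\infty$, choose $s_n^-\le t_n\le s_n^+$ with $s_n^+-s_n^-\to0$ and $\kappa(s_n^\pm)\to0$. Apply Proposition \ref{key}(1) at the times $s_n^\pm$, and use \eqref{max} and \eqref{slow}. This gives
\begin{equation}\label{height}
\pi\ep(t)^2\max e^{u(t)}\to1\qquad(t\to\infty).
\end{equation}
Next, $|\Rr|\le C(\ep^2|\log\ep|+\kappa^2)$ for large $t$. Indeed, a sequence violating this for all $C$ would have $\kappa_n\to0$ by Lemma \ref{scale}(ii), and would contradict Proposition \ref{key}(2). So $y=\ep^{-2}$ satisfies
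\begin{equation}\label{ode}
\frac{y'}y=\gamma(t)\frac{\log y}y+\nu(t),\qquad\gamma\text{ bounded},\quad\nu\text{ integrable}.
\end{equation}
The function $\tilde y=y\exp\int_t^\infty\nu$ satisfies $\tilde y/y\to1$ and
\begin{equation}\label{ode2}
(\tilde y/\log\tilde y)'=(1+o(1))\gamma .
\end{equation}
Hence $y\le Ct\log t$, and \eqref{height} completes the proof.
\end{proof}

\subsection{Energy levels and test functions}

\begin{lemma}\label{compact}
Let $\rho<8\pi$ and $\E(p_n,w_n)\le C$. Along a subsequence, $p_n\to p$ and $w_n\rightharpoonup w$ in $H^1$, where $(p,w)\in\Y$ and
\[
\E(p_n,w_n)=\E(p,w)+\tfrac12\|\nabla(w_n-w)\|_2^2+o(1).
\]
If the $(p_n,w_n)$ are critical points, then $w_n\to w$ in $C^1$ and $(p,w)$ is a critical point.
\end{lemma}
\begin{proof}
By (F1), $w_n$ is bounded in $H^1$, $h_1(p_n)\ge c$ and $\int h_2e^{-G_{p_n}+w_n}\ge c$. The map $w\mapsto e^w$ is compact from $H^1$ to every $L^q$, $q<\infty$. This gives the first assertion. The second follows from elliptic estimates for \eqref{smf}.
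\end{proof}

The next statement is the test function estimate of \cite{DJLW,FJM,SZ}. It follows quickly from Lemma \ref{bubble}.

\begin{lemma}\label{test}
Let $\rho\le8\pi$, $(p,w)\in\Y$, $w\in\Gamma_p$ and $D(p)>0$. Then $\inf J<\E(p,w)$.
\end{lemma}
\begin{proof}
Let $u_\ep=P_{p,\ep}-w$ and $\lambda=8\pi/\int h_1dm$. By \eqref{smf} and $e^{-P}=e^{-G_p}+O(\ep^2)$,
\[
-J'(u_\ep)\,dV_g=(\lambda h_1-b)\,dm+O(\ep^2)\,dV_g .
\]
Also $\ep\partial_\ep u_\ep=-2(\zeta_0+1)$, and $J'(u_\ep)$ has mean zero. By Lemma \ref{bubble}(ii),
\[
\ep\frac d{d\ep}J(u_\ep)=-8\pi\big(D(p)+|X(p,w)|^2+o(1)\big)\ep^2|\log\ep|<0
\]
for small $\ep$. Since $J(u_\ep)\to\E(p,w)$ as $\ep\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The convergence statements all follow from Theorem \ref{main}. In (ii), Lemma \ref{compact} shows that $L$ is attained, and that $\inf_\Cr\E$ is attained if it is finite. So $L<\inf_\Cr\E$, and $\inf J<L$ by Lemma \ref{test}.

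It remains to prove $\inf J<L_0$ in (iii). Exchanging the weights does not change $\inf J$, so we may assume $L_0=L$. Let $(p_n,w_n)$ be a minimizing sequence for $\E$. By (F1), we have $I(w_n)\le C$, $h_1(p_n)\ge c$ and $\int h_2e^{-G_{p_n}}\mu_{w_n}\ge c$. We may therefore replace $p_n$ by a limit point $p$. Thus $\inf_w\E(p,w)=L_0$, and $D(p)>0$. If $w_n$ has a subsequence bounded in $H^1$, then $\E$ has a minimizer $(p,w)$, and Lemma \ref{test} applies.

Otherwise $\int e^{w_n}\to\infty$. Observe that $\tilde J_p$ is the functional $J$ with $(\rho,h_1)$ replaced by $(0,h_2e^{-G_p})$. For this functional the function $D$ is $D^*$, and the reduced energy at $(q,0)$ is
\[
e_p(q)=-4\pi A(q)-8\pi\log h_2(q)+8\pi G_p(q)-8\pi\log(\pi e).
\]
Lemma \ref{lower} gives $q\ne p$ with $h_2(q)>0$ and $e_p(q)\le\inf\tilde J_p$. Lemma \ref{test} then forces $D^*(q)\le0$. On the other hand,
\[
e_p(q)-4\pi A(p)-8\pi\log h_1(p)-8\pi\log(\pi e)\le L_0 ,
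\]
and the left side is symmetric under the exchange of $(p,h_1)$ and $(q,h_2)$. By Lemma \ref{bubble}(i), applied at $p$ with $(\rho,h_1)$ replaced by $(0,h_1e^{-G_q})$, it is at least $\inf_w\E^*(q,w)$. Hence $\inf_w\E^*(q,w)=L_0$, and so $D^*(q)>0$. This is a contradiction.
\end{proof}

\section{Solutions that do not converge}

\subsection{Blow-up in infinite time}

\begin{proof}[Proof of Theorem \ref{sink}]
(i) Put $E_0=\E(p,w)$ and $\delta(u)=\|u-\bar u-G_p+w\|_1$. A sink is a strict local minimizer, and the map $(q,w')\mapsto G_q-w'$ is injective. By Lemma \ref{compact} there is $r>0$ with the following property. If $(q,w')\in\Y$ and $\delta(G_q-w')\le r$, and if either $\E(q,w')\le E_0$, or $(q,w')$ is critical with $\E(q,w')\le E_0+1$, then $(q,w')=(p,w)$.

For $0<\eta<1$ let
\[
\U_\eta=\Big\{u\in\X\cap C^2:\ \int e^u=1,\ \ \delta(u)<r,\ \ \ep(u)<\eta,\ \ J(u)<E_0+\eta\Big\}.
\]
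These sets lie in a fixed $\X_\Lambda$ and are relatively open. They are non-empty by Lemma \ref{bubble}(i). If $u_n\in\U_{\eta_n}$ with $\eta_n\to0$, then Lemmas \ref{lower} and \ref{compact} and the choice of $r$ give $\delta(u_n)\to0$.

We claim that for some $\eta$ and $C$,
\begin{equation}\label{trap}
\delta(u)<r/2\quad\text{and}\quad\Rr(u)\le-\ep(u)^2+C\kappa^2\qquad\text{on }\U_\eta .
\end{equation}
The first inequality has just been proved. If the second always failed, there would be $u_n\in\U_{1/n}$ with $\Rr(u_n)>-\ep_n^2+n\kappa_n^2$. Then $\kappa_n\to0$ by Lemma \ref{scale}(ii). The pair given by Proposition \ref{key} is $(p,w)$, where $X=0$ and $D<0$. This contradicts Proposition \ref{key}(2).

Let $u_0\in\U_{\eta'}$ with $\eta'<\eta$. While the solution remains in $\U_\eta$, \eqref{trap} gives
\[
\log\ep(t)+\int_0^t\ep^2ds\le\log\eta'+C(E_0+1-\inf J).
\]
Fix $\eta'$ so small that the right side is less than $\log(\eta/2)$. Since $\delta<r/2$ and $J$ decreases, the solution never leaves $\U_\eta$. Moreover $\int_0^\infty\ep^2dt<\infty$, so it does not converge. By Theorem \ref{main} and the choice of $r$, we have $\ep(t)\to0$ and $J(u(t))\to E_0$. Hence $\delta(u(t))\to0$.

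Conversely, suppose that $\delta(u(t_n))\to0$, $\ep(t_n)\to0$ and $J(u(t_n))\to E_0$ along some sequence of times. Then the solution enters $\U_{\eta'}$. By Theorem \ref{main}, this happens in particular if $\delta(u(t))\to0$. So the set in (i) consists exactly of the data whose normalized flow enters $\U_{\eta'}$. It is non-empty, and it is open by continuous dependence.

For such a solution, the contradiction argument used for \eqref{trap} shows the following. For each $\sigma>0$ there is $C_\sigma$ such that
\[
\big|\Rr-6\pi D(p)\ep^2|\log\ep|\big|\le\sigma\ep^2|\log\ep|+C_\sigma\kappa^2\qquad\text{for large }t.
\]
So \eqref{ode} holds with $\big|\gamma-6\pi|D(p)|\big|\le\sigma$. As $\sigma$ is arbitrary, \eqref{ode2} gives $\ep^{-2}\sim6\pi|D(p)|\,t\log t$. The rate now follows from \eqref{height}.

(ii) The set $\X\cap C^{2+\alpha}$ is connected. To see this, take $u_0,u_1$ in it, and let $\xi=\chi_1-\chi_2$. Here $\chi_i\ge0$ are non-zero smooth functions supported in disjoint discs inside $\{h_i>0\}$. If the discs are small enough, then $u_0+s\xi$ and $u_1+s\xi$ lie in $\X$ for all $s\ge0$. For large $s$, the segment joining them also lies in $\X$.

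Suppose that no solution converges. By Theorem \ref{main} and the proof of (i), every initial datum then belongs to the set attached to some sink. These sets are open, non-empty and pairwise disjoint. By connectedness there is exactly one sink, contrary to the hypothesis.
\end{proof}

\subsection{Blow-up in finite time}

\begin{proof}[Proof of Theorem \ref{global}(ii)]
Take an isothermal chart with image $B_4\subset\mathbb C$ and $dV_g=e^\psi dz$. Let $h_1\ge0$ be smooth, not identically zero, and zero on $B_3$. Let
\[
h_2=\exp\Big(-\psi-N|z|^2-\frac1{1-|z|^2}\Big)\ \text{ on }B_1,\qquad h_2=0\ \text{ elsewhere}.
\]
The constant $N$ will depend only on the surface and the chart. Consider the flow with weights $h_1+\eta$ and $h_2$, where $0\le\eta\le1$. Its initial energy is largest for $\eta=0$, so the constants in Lemma \ref{split} do not depend on $\eta$.

At a fixed time put $f=(\phi-\lambda_1\eta)e^{u/2}$. We claim that $\|f\|_2\ge c>0$, with $c$ independent of $t$ and $\eta$. The claim gives $\kappa\ge c-C\eta\ge c/2$ for small $\eta\ge0$. Since $\frac d{dt}J=-\kappa^2$ and $J$ is bounded below, the existence time is then finite. To prove the claim we may assume $\|f\|_2\le1$.

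\medskip\noindent\textbf{Step 1. Decomposition.}
Define the probability density $\sigma$ on $B_1$ by $\sigma\,dz=h_2e^{-u}dV_g/\int h_2e^{-u}$. Let $z_0$ be its barycenter, and let $s^2=\int|z-z_0|^2\sigma\,dz\le1$. Put
\[
\Psi(y)=\exp\int\log|y-z|^2\,\sigma(z)\,dz,\qquad Q(y)=\frac1{2\pi}\int_{B_3}\log|y-z|\,fe^{u/2}\,dV_g(z).
\]
The function $\Psi$ is subharmonic. By Jensen's inequality,
\begin{equation}\label{Psi}
\Psi(y)\le|y-z_0|^2+s^2 .
\end{equation}
By \eqref{phi}, $S=u-\bar u-2\log\Psi-Q$ is harmonic in $B_3$, and $\|\Delta u\|_1\le16\pi+1$. So $S$ is bounded in $L^1(B_3)$, and hence in $C^2(B_{5/2})$, by a constant depending only on the surface and the chart. We can therefore fix $N$ so that
\[
\Phi=-N|z|^2-\frac1{1-|z|^2}-S\quad\text{satisfies}\quad\nabla^2\Phi\le-\mathrm{Id}\ \text{ in }B_1 .
\]
On $B_1$ we have $\sigma=\theta e^{\Phi-Q}\Psi^{-2}$, where $\theta=e^{-\bar u}/\int h_2e^{-u}$.

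Since $\|fe^{u/2}\|_1\le1$, Jensen's inequality gives $\int_{B_3}e^{6|Q|}dz\le C$. Since $\bar u\le0$, we have $e^u\le Ce^Q$ on $B_{5/2}$. Hence $fe^{u/2}$ is bounded in $L^{3/2}(B_{5/2})$, and $|Q|\le C$ on $B_2$. Lemma \ref{split}(ii) now gives
\[
\theta\int_{B_2}\Psi^{-2}dz\le C\frac{\int e^{-u}}{\int h_2e^{-u}}\le C .
\]
By \eqref{Psi}, $\int_{B_2}\Psi^{-2}dz\ge\pi/(4s^2)$. We conclude that
\begin{equation}\label{sig}
\sigma\le Cs^2\Psi^{-2},\qquad e^u\le C\Psi^2\ \text{ on }B_2 .
\end{equation}

\medskip\noindent\textbf{Step 2. A Pohozaev identity.}
Symmetrizing the double integral shows that $\int(z-z_0)\cdot\nabla\log\Psi\;\sigma\,dz=1$. So $\int\operatorname{div}((z-z_0)\sigma)\,dz=0$ becomes
\[
\int(z-z_0)\cdot\nabla Q\;\sigma\,dz=\int(z-z_0)\cdot\big(\nabla\Phi(z)-\nabla\Phi(z_0)\big)\sigma\,dz\le-s^2 .
\]
The left side equals $\frac1{2\pi}\int_{B_3}\Theta fe^{u/2}dV_g$, where
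\[
\Theta(y)=\operatorname{Re}\int\frac{z-z_0}{z-y}\,\sigma\,dz=1-\tfrac12(y-z_0)\cdot\nabla\log\Psi(y).
\]
By the Cauchy--Schwarz inequality, the claim follows once we show that
\begin{equation}\label{Theta}
\int_{B_3}\Theta^2e^u\,dV_g\le Cs^4 .
\end{equation}

\medskip\noindent\textbf{Step 3. Proof of \eqref{Theta}.}
Let $r=|y-z_0|$. Since $z_0$ is the barycenter and
\[
\frac{z-z_0}{z-y}=-\frac{z-z_0}{y-z_0}+\frac{(z-z_0)^2}{(y-z_0)(z-y)},
\]
we have
\begin{equation}\label{Tb}
|\Theta(y)|\le\frac1r\int\frac{|z-z_0|^2}{|z-y|}\,\sigma\,dz\le\frac{2s^2}{r^2}+\frac{9r}4\int_{B_{r/2}(y)}\frac{\sigma\,dz}{|z-y|}.
\end{equation}
On $B_3\setminus B_2$ the first bound gives $|\Theta|\le s^2$. As $\int e^u=1$, this region contributes at most $s^4$ to \eqref{Theta}. By \eqref{sig}, it remains to show that $\int_{B_2}\Theta^2\Psi^2dy\le Cs^4$.

On $\{r<16s\}$ we use $\Theta\Psi=\Psi-\frac12(y-z_0)\cdot\nabla\Psi$. By \eqref{Psi} and Caccioppoli's inequality for subharmonic functions, $\int_{\{r<16s\}}|\nabla\Psi|^2dy\le Cs^4$. So this region contributes $O(s^6)$.

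Finally let $r\ge16s$ and $E=\{|z-z_0|>r/4\}$. Then $16\int_E\sigma\,dz\le1$ by Chebyshev's inequality. If $x\in B_{r/2}(y)$ and $z\notin E$, then $|x-z|\ge r/4$. So by convexity,
\[
\Big(\frac{r^2}{16\Psi(x)}\Big)^8\le\exp\Big(16\int_E\log^+\frac r{4|x-z|}\,\sigma\,dz\Big)\le1+16\int_E\frac r{4|x-z|}\,\sigma\,dz .
\]
Integrating in $x$ gives $\|\Psi^{-2}\|_{L^4(B_{r/2}(y))}\le Cr^{-7/2}$. By \eqref{sig} and H\"older's inequality, the last integral in \eqref{Tb} is at most $Cs^2r^{-3}$. Thus $|\Theta|\le Cs^2r^{-2}$, and $|\Theta|\Psi\le Cs^2$ by \eqref{Psi}. This proves \eqref{Theta} and the theorem.
\end{proof}

\end{document}
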